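\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\ep}{\varepsilon}

\title{On the Rotations Problem for the\\ $p$-Gurari\u{\i} Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $0<p<1$ the separable $p$-Banach space of almost universal
disposition is not isotropic. In contrast with the case $p=1$, every orbit of
its isometry group on the unit sphere is meager, and the action is generically
turbulent.
\end{abstract}

\section{Introduction}

F.~Cabello S\'anchez, J.~Garbuli\'nska-W\c{e}grzyn and W.~Kubi\'s \cite{CGK}
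showed that for each $0<p\le1$ there is, up to isometry, exactly one separable
$p$-Banach space $\G_p$ of almost universal disposition. For $p=1$ this is the
Gurari\u{\i} space. They observed that $\G_p$ is \emph{almost isotropic}: its
isometry group has dense orbits on the unit sphere. A space is
\emph{isotropic} if there is only one orbit. Mazur's rotations problem
\cite{B} asks whether $\ell_2$ is the only separable infinite dimensional
isotropic Banach space, and the same can be asked of quasi-Banach spaces. The
space $\G_1$ is not isotropic, because it has both smooth and non-smooth points.
This argument rests on Mazur's theorem that smooth points exist \cite{M}, which
is not available for $p<1$, and it was left open in \cite{CGK} whether $\G_p$ is
isotropic in that range.

In Theorem 2.1 we answer this question in the negative, and we show that the
orbit structure is quite unlike that of $\G_1$. By the theorems of Mazur and
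Lusky \cite{L} the smooth points of $\G_1$ form a single comeager orbit (see
also \cite{BH}). For $p<1$ all orbits are meager and the action is generically
turbulent. Hence (Corollary 2.9) the unit vectors of $\G_p$ cannot be classified
up to isometries by countable structures, even after a meager set is discarded.

Two other theorems are behind this. Theorem 2.2 replaces the smoothness of
separable isotropic Banach spaces. It says that in any separable $p$-Banach space
a point $x$ with non-meager orbit satisfies $\|x+tv\|^p=1+o(|t|^p)$ in every
direction $v$. Theorem 2.3 says that a generic point of $\G_p$ violates this
condition, in every direction, by as much as the $p$-triangle inequality allows.

We do not settle the rotations problem itself, either for Banach or for
quasi-Banach spaces. We refer to \cite{CFR} for its history and to \cite{W} for
recent progress in the locally convex case. The gluing construction and the
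back-and-forth argument below (Lemma 2.5 and Proposition 2.6) come from
\cite{KS} and \cite{CGK}; we include the proofs because we need a degenerate
form of the gluing. The first step in the proof of Proposition 2.4 is the
category argument of Effros \cite{E}.

\bigskip
\noindent{\bf Notation.}
Scalars are real and $0<p<1$. We describe a $p$-normed space by the function
$\rho(x)=\|x\|^p$, so that
$$\rho(x+y)\le\rho(x)+\rho(y),\qquad \rho(tx)=|t|^p\rho(x).$$
A nonnegative function with these two properties is called a \emph{gauge}; it
may vanish at nonzero vectors. Distances are measured by $\rho(x-y)$. The unit
sphere of $X$ is $S(X)$, and for $x\in S(X)$ we put
$$d_x(v)=\inf_{s\in\R}\rho(v-sx).$$
This is a gauge with $d_x\le\rho$. Only those $s$ with $|s|^p\le2\rho(v)$ matter
in the infimum, so $|d_x(v)-d_y(v)|\le2\rho(v)\rho(x-y)$ for $x,y\in S(X)$. If
$x,y\in S(X)$ and $y\neq-x$, then $[x,y]$ denotes the radial projection onto
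$S(X)$ of the segment from $x$ to $y$.

A linear map $T$ is an \emph{$\ep$-isometry} if
$|\rho(Tz)-\rho(z)|\le\ep\rho(z)$ for all $z$. The space $\G_p$ is the separable
$p$-Banach space with the following property \cite{CGK}.

\begin{itemize}
\item[(U)] Let $E\subset\G_p$ be a finite dimensional subspace, let $i$ be an
isometric embedding of $E$ into a finite dimensional $p$-normed space $Z$, and
let $\ep>0$. Then there is an $\ep$-isometry $J:Z\to\G_p$ with $Jiz=z$ for all
$z\in E$.
\end{itemize}

We write $\Iso(X)$ for the group of surjective linear isometries of $X$, with
the topology of pointwise convergence. If $X$ is a separable $p$-Banach space,
this is a Polish group acting continuously on the Polish space $S(X)$. The sets
$$V(A,\ep)=\{g\in\Iso(X):\rho(gv-v)<\ep\ \text{ for all } v\in A\},$$
where $A\subset S(X)$ is finite and $\ep>0$, form a base of symmetric
neighborhoods of the identity.

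Let a Polish group act continuously on a Polish space $C$. Let $U\subset C$ be
open, let $x\in U$, and let $V$ be a symmetric neighborhood of the identity. The
\emph{local orbit} $O(x,U,V)$ consists of the endpoints $x_m$ of all chains
$x=x_0,x_1,\dots,x_m$ in $U$ with $x_{k+1}\in Vx_k$. The action is
\emph{turbulent} if all orbits are dense and meager and all local orbits are
somewhere dense. It is \emph{generically turbulent} if its restriction to some
invariant dense $G_\delta$ set is turbulent.

We use the following theorem of Hjorth \cite[Chapter 3]{H}. Suppose that the
action is turbulent and that $f$ is a Baire measurable map from $C$ to the space
of countable structures of a countable language. If $f(gx)$ is isomorphic to
$f(x)$ for all $g$ and $x$, then $f$ maps a comeager set into one isomorphism
class.

\section{The main result}

Our main result is the following.

\begin{thm}
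Let $0<p<1$. Every orbit of $\Iso(\G_p)$ on $S(\G_p)$ is dense and meager. In
particular $\G_p$ is not isotropic. Moreover, the action is generically
turbulent.
\end{thm}

The statement about meager orbits comes from comparing the next two theorems.

\begin{thm}
Let $X$ be a separable $p$-Banach space, $0<p<1$, and suppose that the orbit of
$x\in S(X)$ is not meager in $S(X)$. Then for every $v\in X$,
$$\lim_{u\to x,\ t\to0}\frac{\rho(u+tv)-\rho(u)}{|t|^p}=0.$$
\end{thm}

\begin{thm}
Let $0<p<1$. There is a comeager set of points $x\in S(\G_p)$ such that
$$\limsup_{t\downarrow0}\frac{\rho(x+tv)-1}{t^p}=d_x(v)
\qquad\text{for all } v\in\G_p.$$
\end{thm}

The proofs are divided into several steps. We first show that near a point with
a large orbit the increments of $\rho$ hardly depend on the base point.

\begin{prop}
Let $X$ and $x$ be as in Theorem 2.2 and let $v\in S(X)$. Put
$D(u,t)=\rho(u+tv)-\rho(u)$. For every $\ep>0$ there is a neighborhood $N$ of
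$x$ in $X$ such that
$$|D(u,t)-D(x,t)|\le2\ep|t|^p\qquad(u\in N,\ t\in\R).$$
\end{prop}

\begin{proof}
Let $V=V(\{v\},\ep)$ and $W=V(\{v\},\ep/2)$. Since
$\rho(g^{-1}hv-v)=\rho(hv-gv)$, we have $W^{-1}W\subset V$. Choose
$g_n\in\Iso(X)$ so that the vectors $g_nv$ are dense in the orbit of $v$. Then
the sets $g_nW$ cover $\Iso(X)$, and so the sets $g_nWx$ cover the orbit of $x$.
As this orbit is not meager, $Wx$ is dense in some nonempty open set
$O\subset S(X)$. Take $h\in W$ with $hx\in O$. Then $O'=h^{-1}O$ is a
neighborhood of $x$ in $S(X)$ in which $Vx$ is dense.

If $u=gx$ with $g\in V$, then $\rho(u+tv)=\rho(x+tg^{-1}v)$, and therefore
\begin{equation}\label{eq:sphere}
|D(u,t)-D(x,t)|\le\ep|t|^p\qquad(t\in\R).
\end{equation}
By continuity \eqref{eq:sphere} holds for all $u\in O'$.

Now let $u\in O'$ and $s>0$. We have $D(su,t)=s^pD(u,t/s)$,
$|D(u,t)|\le|t|^p$ and $|D(u,t)-D(u,t')|\le|t-t'|^p$. Hence
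$$|D(su,t)-D(u,t)|\le\bigl(|1-s^{-p}|+|1-s^{-1}|^p\bigr)|t|^p .$$
The right hand side is at most $\ep|t|^p$ for $s$ in an open interval $I$
containing $1$. We may thus take $N=\{su:s\in I,\ u\in O'\}$.
\end{proof}

The next lemma builds the finite dimensional spaces to which (U) will be
applied.

\begin{lem}
Let $E$ and $F$ be finite dimensional $p$-normed spaces, let $E_0$ be a subspace
of $E$, and let $T:E_0\to F$ be linear. Let $\sigma$ be a gauge on $E_0$ such
that
$$|\rho(Tz)-\rho(z)|\le\sigma(z)\qquad(z\in E_0).$$
Then there are a finite dimensional $p$-normed space $Z$ and isometric
embeddings $i:E\to Z$ and $j:F\to Z$ such that
\begin{equation}\label{eq:glue}
\rho(ie+jf)=\inf_{z\in E_0}\bigl\{\rho(e-z)+\rho(f+Tz)+\sigma(z)\bigr\}.
\end{equation}
In particular $\rho(iz-jTz)\le\sigma(z)$ for $z\in E_0$.
\end{lem}

\begin{proof}
The right hand side of \eqref{eq:glue} is a gauge $\tau$ on $E\oplus F$. Let $Z$
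be the quotient of $E\oplus F$ by the subspace on which $\tau$ vanishes. Taking
$z=0$ gives $\tau(e,0)\le\rho(e)$ and $\tau(0,f)\le\rho(f)$. The reverse
inequalities follow from $\rho(Tz)+\sigma(z)\ge\rho(z)$ and
$\rho(z)+\sigma(z)\ge\rho(Tz)$, respectively. Finally
$\tau(z,-Tz)\le\sigma(z)$.
\end{proof}

\begin{prop}
Let $E\subset\G_p$ be finite dimensional and let $T:E\to\G_p$ be an
$\ep$-isometry, $0<\ep\le1/2$. Then there is $g\in\Iso(\G_p)$ with
$\rho(gz-Tz)\le8\ep\rho(z)$ for all $z\in E$. In particular all orbits in
$S(\G_p)$ are dense.
\end{prop}

\begin{proof}
Let $(y_n)$ be dense in $\G_p$ and put $\ep_n=2^{-n}\ep$, $E_{-1}=\{0\}$,
$E_0=E$ and $T_0=T$. Suppose that $T_n:E_n\to\G_p$ is an $\ep_n$-isometry. Let
$E_{n+1}$ be the span of $T_nE_n$, $E_{n-1}$ and $y_1,\dots,y_n$. Apply Lemma 2.5
to $T_n:E_n\to E_{n+1}$ with $\sigma=\ep_n\rho$, and then apply (U) to the
embedding $i$ of $E_n$. This gives an $\ep_{n+1}$-isometry
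$T_{n+1}=Jj:E_{n+1}\to\G_p$ with
$$\rho(T_{n+1}T_nz-z)\le2\ep_n\rho(z)\qquad(z\in E_n).$$
For $z\in E_n\subset E_{n+2}$ we get
\begin{align*}
\rho(T_{n+2}z-T_nz)
&\le\rho\bigl(T_{n+2}(z-T_{n+1}T_nz)\bigr)
   +\rho\bigl((T_{n+2}T_{n+1}-I)T_nz\bigr)\\
&\le(4\ep_n+4\ep_{n+1})\rho(z)=6\ep_n\rho(z).
\end{align*}
So the sequences $(T_{2n})$ and $(T_{2n+1})$ converge pointwise on dense
subspaces. Their limits extend to isometric embeddings $g$ and $h$ of $\G_p$
into itself, and $\rho(gz-T_nz)\le8\ep_n\rho(z)$ for even $n$ and $z\in E_n$.

If $z\in\bigcup_kE_{2k+1}$, then as $n\to\infty$ through odd values both
$gT_nz-T_{n+1}T_nz$ and $T_{n+1}T_nz-z$ tend to $0$. Hence $gh=I$ and $g$ is
onto. The last assertion is the case $\dim E=1$.
\end{proof}

To prove turbulence we must move a point a long way by isometries close to the
identity. We do this inside a smooth model. The inequality $p<1$ makes the
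variation of a smooth gauge negligible, near a unit vector, in comparison with
the gauge of the increment.

\begin{lem}
Let $(F,\rho)$ be a finite dimensional $p$-normed space and let $0<\eta<1$.
There is a gauge $\rho'$ on $F$ with $|\rho'-\rho|\le\eta\rho$ and the following
property. For every $\kappa>0$ there is $\delta>0$ such that, whenever
$\rho'(a)=\rho'(b)=1$ and $\rho'(a-b)\le\delta$, some linear map $T:F\to F$
satisfies $Ta=b$ and
$$\rho'(Tz-z)\le\kappa\rho'(z),\qquad
|\rho'(Tz)-\rho'(z)|\le\kappa\,d'_a(z)\qquad(z\in F),$$
where $d'_a(z)=\inf_s\rho'(z-sa)$.
\end{lem}

\begin{proof}
Let $\varphi$ be a smooth probability density on the space of operators on $F$,
supported in a small neighborhood of the identity, and put
$$\rho'(z)=\int\rho(Az)\varphi(A)\,dA.$$
This is a gauge, and $|\rho'-\rho|\le\eta\rho$ if the support is small enough.
For invertible $B$,
$$\rho'(Bz)=|\det B|^{-\dim F}\int\rho(Az)\varphi(AB^{-1})\,dA,$$
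which is a smooth function of $B$. For $z\ne0$ the map $B\mapsto Bz$ is a
submersion, so $\rho'$ is smooth on $F\setminus\{0\}$.

Fix a Euclidean norm $|\cdot|$ on $F$. By compactness there are $c,L,r_0>0$ such
that $\rho'(z)\ge c|z|^p$ for all $z$, and
\begin{equation}\label{eq:lip}
|\rho'(a+w)-1|\le L|w|\qquad\text{if } \rho'(a)=1,\ |w|\le r_0 .
\end{equation}
Since $p<1$, we can choose $0<r\le r_0$ with $2Lr^{1-p}\le\kappa c$.

Given $a$ and $b$, define $T(sa+w)=sb+w$ for $w\perp a$. If $z=sa+w$, then
$\rho'(Tz-z)=|s|^p\rho'(b-a)$. Here $|s|^p\le C\rho'(z)$ with $C$ independent of
$a$, so the first inequality holds when $\delta\le\kappa/C$.

The second inequality is trivial if $s=0$, so by homogeneity we may take $s=1$.
Note that $d'_a(a+w)\ge c|w|^p$. If $|w|\le r$, then \eqref{eq:lip} gives
$$|\rho'(b+w)-\rho'(a+w)|\le2L|w|\le\kappa c|w|^p .$$
If $|w|>r$, the left hand side is at most $\rho'(a-b)\le\delta$, and this is at
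most $\kappa c|w|^p$ when $\delta\le\kappa cr^p$.
\end{proof}

\begin{prop}
Let $x,y\in S(\G_p)$ with $y\ne-x$, let $V$ be a neighborhood of the identity in
$\Iso(\G_p)$, and let $\gamma>0$. Then there are $x_0,\dots,x_m\in S(\G_p)$, all
within $\gamma$ of $[x,y]$, such that
$$\rho(x_0-x)<\gamma,\qquad\rho(x_m-y)<\gamma,\qquad x_{k+1}\in Vx_k
\quad(0\le k<m).$$
\end{prop}

\begin{proof}
We may assume that $V=V(A,\ep)$. Let $F$ be the span of $A$, $x$ and $y$, and
let $0<\eta<\min(1/6,\ep/96)$. Take $\rho'$ as in Lemma 2.7, write
$F'=(F,\rho')$, and let $\delta$ correspond to $\kappa=\ep/8$. Choose points
$b_0=x,b_1,\dots,b_m=y$ of $[x,y]$ so that their positive multiples $a_k$ with
$\rho'(a_k)=1$ satisfy $\rho'(a_k-a_{k+1})\le\delta$. Let $T_k$ be the map given
by Lemma 2.7 for the pair $a_k,a_{k+1}$.

\medskip\noindent
{\bf Claim.} \emph{There are a finite dimensional $p$-normed space $Z$, a vector
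$z\in Z$ and isometric embeddings $j_0,\dots,j_m:F'\to Z$ such that $j_ka_k=z$
for all $k$, and $\rho(j_kv-j_{k+1}v)\le2\kappa\rho'(v)$ for $k<m$ and
$v\in F$.}

\medskip
Start with $Z_0=F'$ and $j_0=I$. Suppose that $j_0,\dots,j_k$ have been defined
with values in $Z_k$. Apply Lemma 2.5 to the spaces $Z_k$ and $F'$, with
$$E_0=j_kF',\qquad T=T_kj_k^{-1},\qquad\sigma=\kappa\,d'_{a_k}\circ j_k^{-1}.$$
We obtain $Z_{k+1}\supset Z_k$ and an isometric embedding $j_{k+1}$ of $F'$ with
$$\rho(j_kv-j_{k+1}T_kv)\le\kappa\,d'_{a_k}(v).$$
Taking $v=a_k$ shows that $j_ka_k=j_{k+1}a_{k+1}$. The other assertion follows
from $d'_{a_k}\le\rho'$ and $\rho'(T_kv-v)\le\kappa\rho'(v)$. This proves the
Claim.

\medskip
By (U) with $E=\{0\}$ there is an $\eta$-isometry $J:Z\to\G_p$. Each $Jj_k$ is a
$3\eta$-isometry on the subspace $(F,\rho)$ of $\G_p$. So Proposition 2.6 gives
$h_k\in\Iso(\G_p)$ with
$$\rho(h_kv-Jj_kv)\le24\eta\rho(v)\qquad(v\in F).$$
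Put $w=Jz$, $x_k=h_k^{-1}w/\|w\|$ and $g_k=h_{k+1}^{-1}h_k$. Then
$g_kx_k=x_{k+1}$, and for $v\in A$,
$$\rho(g_kv-v)=\rho(h_kv-h_{k+1}v)\le48\eta+2\kappa(1+\eta)^2<\ep .$$
Thus $g_k\in V$.

Finally, $w=Jj_ka_k$ gives $\rho(h_k^{-1}w-a_k)\le24\eta\rho(a_k)$. We also have
$|\rho(w)-1|\le\eta$, $|\rho(a_k)-1|\le2\eta$ and $b_k=a_k/\|a_k\|$. Hence
$\rho(x_k-b_k)$ is bounded by a function of $\eta$ and $p$ alone, which tends to
$0$ with $\eta$. It is less than $\gamma$ if $\eta$ was chosen small enough.
\end{proof}

We can now prove the main result, assuming Theorems 2.2 and 2.3. Their proofs
come last and do not use Theorem 2.1.

\begin{proof}[Proof of Theorem 2.1]
Write $S=S(\G_p)$. The orbits are dense by Proposition 2.6. A non-meager orbit
would meet the comeager set of Theorem 2.3 in some point $x$. For
$v\notin\R x$ we have $d_x(v)>0$, which contradicts Theorem 2.2. So all orbits
are meager. Since $S$ is a complete metric space, there is more than one orbit.

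Let $C$ be the set of all $x\in S$ with the following property.
\begin{itemize}
\item[$(\star)$] If $U\subset S$ is open, $V$ is a symmetric neighborhood of the
identity and $[x,y]\subset U$, then $y$ is in the closure of $O(x,U,V)$.
\end{itemize}
Isometries preserve the arcs $[x,y]$ and conjugate neighborhoods of the identity
to one another, so $C$ is invariant.

We show that $C$ is a dense $G_\delta$ set. For open sets $U,W\subset S$ and $V$
as above, put
\begin{align*}
P(U,W)&=\{x:[x,y]\subset U\text{ for some }y\in W\},\\
Q(U,V,W)&=\{x\in U:O(x,U,V)\cap W\neq\emptyset\}.
\end{align*}
The first set is open because $[x,y]$ is compact and depends continuously on
$x$. The second is open because a chain is given by finitely many fixed
isometries. By Proposition 2.8 every point of $P(U,W)$ is a limit of points of
$Q(U,V,W)$. Therefore
$$Q(U,V,W)\cup\bigl(S\setminus P(U,W)\bigr)$$
is a dense $G_\delta$ set. Let $W$ run through a countable base of $S$, let $U$
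run through the finite unions of members of this base, and let $V$ run through a
countable base of symmetric neighborhoods of the identity. Since the arcs
$[x,y]$ are compact, the intersection of these countably many sets is exactly
$C$.

If $x\in C\cap U$, then $[x,y]\subset U$ for all $y$ near $x$. By $(\star)$ the
local orbit $O(x,U,V)$ is dense in a neighborhood of $x$. It is contained in
$C$, as are the chains which define it, so it is also the local orbit for the
restricted action and is somewhere dense in $C$. Since $C$ is dense in $S$, the
orbits in $C$ are dense and meager in $C$. Thus the action on $C$ is turbulent.
\end{proof}

\begin{cor}
Let $0<p<1$ and let $Y$ be a comeager subset of $S(\G_p)$. There is no Baire
measurable map $f$ from $Y$ to the countable structures of a countable language
such that $f(x)$ and $f(y)$ are isomorphic exactly when $x$ and $y$ lie in the
same orbit.
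\end{cor}

\begin{proof}
Suppose that $f$ is such a map. After shrinking $Y$ we may assume that $Y$ is a
Borel subset of the set $C$ above and that $f$ is Borel. Let $Y^*$ be the set of
$x\in C$ such that $gx\in Y$ for comeager many $g$. It is an invariant Borel
set, and it is comeager by the Kuratowski--Ulam theorem \cite[8.41]{Ke}. By the
Jankov--von Neumann theorem \cite[18.1]{Ke} there is a Baire measurable map
$x\mapsto g_x$ on $Y^*$ with $g_xx\in Y$.

Put $f^*(x)=f(g_xx)$ on $Y^*$, and let $f^*$ be constant on $C\setminus Y^*$.
This map is Baire measurable and sends points of the same orbit to isomorphic
structures. By Hjorth's theorem it maps a comeager subset of $Y^*$ into one
isomorphism class. That subset lies in one orbit, contrary to Theorem 2.1.
\end{proof}

\begin{rmk}
Theorem 2.2 applies to spaces other than $\G_p$. If $x,v$ is the unit vector
basis of $\ell_p^2$, then $\rho(x+tv)=1+|t|^p$. Hence, for $p<1$, no separable
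isotropic $p$-Banach space contains $\ell_p^2$ isometrically. Separability
cannot be dropped, since an uncountable $\ell_p$-sum of copies of $L_p$ is
isotropic. Thus in a separable isotropic $p$-Banach space, if one exists besides
the Hilbert spaces, the limit in Theorem 2.2 must vanish at every unit vector.
We do not know whether there is such a space.
\end{rmk}

\begin{proof}[Proof of Theorem 2.2]
We may assume that $\rho(v)=1$. Let $\ep>0$, and take $D$ and $N$ as in
Proposition 2.4. Since $p<1$, there is an integer $n$ with $n^{p-1}\le\ep$. For
all small $t$ the points $x+ktv$, $0\le k<n$, lie in $N$. Moreover
$$\sum_{k=0}^{n-1}D(x+ktv,t)=D(x,nt),\qquad|D(x,nt)|\le n^p|t|^p .$$
Each term of the sum is within $2\ep|t|^p$ of $D(x,t)$, so
$$|D(x,t)|\le(2\ep+n^{p-1})|t|^p\le3\ep|t|^p .$$
Applying Proposition 2.4 once more, we get $|D(u,t)|\le5\ep|t|^p$ for all
$u\in N$ and all small $t$.
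\end{proof}

\begin{proof}[Proof of Theorem 2.3]
For any unit vector $x$ and any $s\in\R$,
$$\rho(x+tv)\le|1+ts|^p+t^p\rho(v-sx),$$
and $|1+ts|^p=1+O(t)=1+o(t^p)$. So the upper limit is always at most $d_x(v)$.

For $v\in\G_p$ and $n\ge1$ let $O_{v,n}$ be the set of $x\in S(\G_p)$ such that
$$\rho(x+tv)-1>\Bigl(d_x(v)-\frac1n\Bigr)t^p\qquad\text{for some } 0<t<\frac1n .$$
This set is open. To see that it is dense, fix $x\in S(\G_p)$ and $r>0$ with
$2r\rho(v)<1/(2n)$. Apply Lemma 2.5 with
$$E=\mathrm{span}(x,v),\quad F=\R,\quad E_0=\R x,\quad T(\lambda x)=\lambda,
\quad\sigma(\lambda x)=r|\lambda|^p .$$
Identify $E$ with $iE$ and put $u=j(1)$. Then $\rho(u)=1$, $\rho(u-x)\le r$ and
$$\rho(u+tv)=\inf_{\lambda\in\R}
\bigl\{\rho(tv-\lambda x)+|1+\lambda|^p+r|\lambda|^p\bigr\}.$$

Let $0<t<1$ and $\tau=t^{(1+p)/2}$. If $|\lambda|\le\tau$, the expression in
braces is at least $t^pd_x(v)+1-\tau$. If $|\lambda|>\tau$, we use
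$\rho(tv-\lambda x)\ge|\lambda|^p-t^p\rho(v)$ and
$|\lambda|^p+|1+\lambda|^p\ge1$ to see that it is at least
$1+r\tau^p-t^p\rho(v)$. As $t\downarrow0$ we have $\tau/t^p\to0$ and
$\tau^p/t^p\to\infty$. We can therefore fix $t<1/n$ with
$$\rho(u+tv)-1>\Bigl(d_x(v)-\frac1{2n}\Bigr)t^p .$$

By (U) there is an $\eta$-isometry $J:Z\to\G_p$ which is the identity on $E$.
Let $y=Ju/\|Ju\|$. If $\eta$ is small enough, then $\rho(y-x)<2r$ and
$$\rho(y+tv)-1>\Bigl(d_x(v)-\frac1{2n}\Bigr)t^p .$$
Also $\limsup_{\eta\to0}|d_y(v)-d_x(v)|\le2r\rho(v)<1/(2n)$. Hence
$y\in O_{v,n}$ for small $\eta$. Since $r$ can be arbitrarily small, $O_{v,n}$
is dense.

Now intersect the sets $O_{v,n}$ over all $n$ and over all $v$ in a countable
dense subset of $\G_p$. At a point $x$ of this dense $G_\delta$ set the required
equality holds for a dense set of $v$. Both of its sides are $1$-Lipschitz
functions of $v$ for the metric given by $\rho$, so it holds for every $v$.
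\end{proof}

\begin{thebibliography}{CGK}

\bibitem[B]{B} S. Banach, \emph{Th\'eorie des op\'erations lin\'eaires},
Warszawa, 1932.

\bibitem[BH]{BH} I. Ben Yaacov and C. W. Henson, Generic orbits and type
isolation in the Gurarij space, \emph{Fund. Math.} 237 (2017), 47--82.

\bibitem[CFR]{CFR} F. Cabello S\'anchez, V. Ferenczi and B. Randrianantoanina,
On Mazur rotations problem and its multidimensional versions,
\emph{S\~ao Paulo J. Math. Sci.} 16 (2022), 406--458; arXiv:2012.08344.

\bibitem[CGK]{CGK} F. Cabello S\'anchez, J. Garbuli\'nska-W\c{e}grzyn and
W. Kubi\'s, Quasi-Banach spaces of almost universal disposition,
\emph{J. Funct. Anal.} 267 (2014), 744--771; arXiv:1309.7649.

\bibitem[E]{E} E. G. Effros, Transformation groups and $C^*$-algebras,
\emph{Ann. of Math.} 81 (1965), 38--55.

\bibitem[H]{H} G. Hjorth, \emph{Classification and Orbit Equivalence
Relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

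\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[KS]{KS} W. Kubi\'s and S. Solecki, A proof of uniqueness of the
Gurari\u{\i} space, \emph{Israel J. Math.} 195 (2013), 449--456.

\bibitem[L]{L} W. Lusky, The Gurarij spaces are unique, \emph{Arch. Math.} 27
(1976), 627--635.

\bibitem[M]{M} S. Mazur, \"Uber konvexe Mengen in linearen normierten R\"aumen,
\emph{Studia Math.} 4 (1933), 70--84.

\bibitem[W]{W} J. Wu, Finite-codimensional geometry and nonlinear rigidity in
Banach spaces, arXiv:2612.43981.

\end{thebibliography}

\end{document}
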